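\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prob}[theorem]{Problem}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Int}{int}
\numberwithin{equation}{section}

\title{Torus bundles and diffeomorphic knot traces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10, 57R65}
\keywords{Knot trace; Torus bundle; Annulus twist; Satellite knot}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Abe and Jong that, for each integer $n$,
infinitely many knots have diffeomorphic $n$-traces.
The diffeomorphisms come from one flow on a torus bundle,
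and the knots are told apart by a calculation with $2\times 2$ matrices.
Zero and nonzero framings are treated by the same argument.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Given a knot $K\subset S^3=\partial B^4$ and an integer $n$,
let $X_K(n)$ be the \emph{$n$-trace} of $K$,
the union of $B^4$ and an $n$-framed $2$-handle attached along $K$.
We write $\approx$ for orientation-preserving diffeomorphism.
Abe, Jong, Omae and Takeuchi~\cite{AJOT} posed the following $4$-dimensional
counterpart of Problem~3.6(D) of Kirby's list~\cite{Kirby}.

\begin{prob}\label{prob}
Given $n\in\Z$, is some $4$-manifold the $n$-trace of infinitely many knots?
\end{prob}

Pairs of knots with a common trace go back to Akbulut~\cite{Ak2,Ak1}.
The cases $n=0,\pm4$ of Problem~\ref{prob} were settled in~\cite{AJOT}
with Osoinach's annulus twist~\cite{Osoinach}.
Abe and Jong~\cite{AJ} settled the general case,
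and their proof was published in~\cite{AJLO}.

\begin{theorem}[Abe--Jong]\label{thm:main}
Let $n$ be any integer.
There is an infinite sequence of pairwise distinct knots $J_0,J_1,J_2,\dots$
with $X_{J_i}(n)\approx X_{J_0}(n)$ for all $i$.
\end{theorem}

Their proof has four parts.
A sequence of Kirby moves shows that an operation $(*n)$ preserves the boundary
of the trace.
The resulting diffeomorphism is extended over the trace by a lemma of Akbulut,
which rests on Cerf's theorem.
For $n\neq0$, the knots are distinguished by their Alexander polynomials,
through an induction on ``good'' annulus presentations.
For $n=0$, a separate argument with hyperbolic volume is needed.
The diffeomorphisms have since been recast in terms of dualizable
patterns~\cite{MP,Tagami}.
The recent strengthening of Theorem~\ref{thm:main} by Baker, Kegel and
Motegi~\cite{BKM} still distinguishes the knots by the same two methods.

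In this paper we replace the first two parts by one isotopy,
and the last two by one invariant.
Our knots are band sums of the Hopf link, whose exterior is $T^2\times[0,1]$.
The trace of such a knot is obtained by attaching a $2$-handle, along the closed-up
band, to a $4$-manifold $W$ which does not depend on the band.
The boundary of $W$ is a torus bundle.
Flowing once around the bundle changes the band by the monodromy,
and of course does not change the $4$-manifold.
We apply this to a band for the trefoil in which a figure-eight knot has been tied
along a disk.
The resulting knot remembers the boundary of the disk, up to finite ambiguity,
and these boundaries have unbounded trace
under the standard map from the trefoil group to $SL_2(\Z)$.
Beyond handle cancellation, the only substantial tool is the torus decomposition
of a knot exterior.

Several ingredients are borrowed.
Band sums of the Hopf link are the knots studied in~\cite{AJOT,AJ},
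and our monodromy is modelled on $(*n)$; see Remark~\ref{rem:AJ}.
The manifold $W$ is a self-plumbed disk bundle,
and it is classical that its boundary is a torus bundle~\cite{Neumann}.
For $n=0$ it is a fishtail neighborhood, and the isotopy is the well-known one used
by Gompf~\cite{Gompf}.
Nakamura~\cite{Nakamura} applied a cancelling pair along the band, and fishtail
symmetries, to annulus twists of $0$-traces.
Satellite knots with common surgeries go back to Brakes~\cite{Brakes},
and torus decompositions are used to study traces in~\cite{HMP}.
What we add is the use of the flow for every framing,
and a choice of band which makes the knots easy to distinguish.

Section~\ref{sec:construction} defines the knots,
Section~\ref{sec:diffeo} identifies their traces,
and Section~\ref{sec:proof} shows that infinitely many of them are distinct.

\section{Construction of knots}\label{sec:construction}

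We fix an integer $m\ge0$ and work with the framing $-m$.
Positive framings will be obtained by taking mirror images.

\subsection{The Hopf link and the trefoil}\label{subsec:Hopf}

Regard $S^3$ as the unit sphere in $\C^2$.
Let $L_i=\{z_i=0\}$, oriented so that the argument of the other coordinate increases.
Then $H=L_1\cup L_2$ is the positive Hopf link.
The set $\{|z_1z_2|\le 1/4\}$ consists of tubular neighborhoods $V_1$, $V_2$
of $L_1$, $L_2$.
We identify the closure of its complement with
\[ E=T\times[0,1],\qquad T=\R^2/\Z^2, \]
where $T$ has the coordinates $(u,v)=\frac1{2\pi}(\arg z_1,\arg z_2)$,
and $\partial V_1=T\times\{0\}$, $\partial V_2=T\times\{1\}$.
The classes $\mu_1=(1,0)$ and $\mu_2=(0,1)$ in $H_1(T)$
are the positive meridians of $L_1$ and $L_2$.

The arc $a=\{z_1\ge0,\ z_2\ge0\}$ joins $L_1$ to $L_2$
and meets $E$ in $\{0\}\times[0,1]$.
With respect to the open book $\arg(z_1+z_2)$, whose pages are disks,
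$H$ is the closure of the $2$-braid $\sigma^2$,
and $a$ joins the two strands within one page.
Let $b$ be the half-twisted band with core $a$ which adds a third positive crossing.
It is compatible with the orientation of $H$,
and it turns $H$ into the closure of $\sigma^3$, a trefoil $J$.
We always take $b$ as thin as necessary.

\subsection{Two operations}\label{subsec:operations}

The first operation is the diffeomorphism
\[ \varphi=A\times\mathrm{id}\colon E\to E,\qquad
   A=\begin{pmatrix}0&-1\\ 1&m+2\end{pmatrix}. \]
It preserves $a\cap E$, and we have $A\mu_1=\mu_2$ and $A\mu_2=-\mu_1+(m+2)\mu_2$.

The second operation ties a knot in the strands passing through the disk
\[ D=\Bigl\{\Bigl((u,v),\frac{v+1}{3}\Bigr)\ \Big|\
   -\frac13\le u\le\frac13,\ \ -\frac13\le v\le\frac43\Bigr\}\subset\Int E. \]
This disk is embedded, since the height determines $v$, and it meets $a$ twice.
Let $\eta=\partial D$, and let $N$ be a thin tubular neighborhood of $\eta$
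which misses $a$.
Thicken the disk $D\setminus\Int N$ to a cylinder $C$, so that $N\cup C$ is a ball.
Re-embed $C$ in this ball, keeping its two ends fixed,
as an untwisted tube tied in a figure-eight knot.
Extending by the identity, we obtain an embedding
\[ \iota\colon E\setminus\Int N\to E. \]
The closure $Q$ of the complement of its image is a figure-eight knot exterior.
Here ``untwisted'' means that $\iota$ sends the meridian of $N$
to a curve which is null-homologous in $Q$.

\subsection{The knots}

For $k\ge0$, put
\[ \eta_k=\varphi^k(\eta),\quad N_k=\varphi^k(N),\quad Q_k=\varphi^k(Q),\quad
   \iota_k=\varphi^k\circ\iota\circ\varphi^{-k}. \]
The curve $\eta_k$ misses $a$, and it is an unknot because it bounds $\varphi^k(D)$.
The embedding $\iota_k$ is the identity near $\partial E$,
so we may extend it by the identity in any $3$-manifold containing $E$.

\begin{definition}
Let $K_k=\iota_k(J)\subset S^3$.
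\end{definition}

Thus $K_k$ is obtained from the trefoil by tying a figure-eight knot in the four
strands which pass through $\varphi^k(D)$.
Equivalently, it is the band sum of $H$ along the band $\iota_k(b)$.

\begin{rem}\label{rem:AJ}
In the basis $(\mu_2-\mu_1,\mu_1)$, the map $A$ is given by the transpose of
$\left(\begin{smallmatrix}m+1&m\\1&1\end{smallmatrix}\right)$.
The latter matrix describes the effect of $(*m)$ on intersection numbers
in~\cite[Section~4.2]{AJ}.
We think of $\varphi$ as a form of that operation,
but no such identification is used below.
\end{rem}

\section{Diffeomorphisms between the traces}\label{sec:diffeo}

We begin by adding a $1$-handle.
On $V_i$ we use the coordinates $(\theta,z)$, where $\theta$ is the argument of the
nonvanishing coordinate and $z=z_1z_2$.
Let $B_i\subset\Int V_i$ be a small round ball centered at the endpoint $(0,0)$ of $a$.
Attach a $1$-handle to $B^4$ along $B_1$ and $B_2$, obtaining $Z\approx S^1\times B^3$.
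We view $\partial Z$ as $S^3\setminus\Int(B_1\cup B_2)$
with $\partial B_1$ glued to $\partial B_2$ by $(\theta,z)\mapsto(-\theta,z)$.
Under this gluing:
\begin{itemize}
\item the link $H$ becomes an oriented knot $w$;
\item the annulus $\{z_1z_2\ge0\}$ bounded by $H$ becomes a Seifert surface
      $\Sigma$ for $w$;
\item the arc $a$ becomes a knot $\alpha\subset\Sigma$ disjoint from $w$,
      and the band $b$ closes up to an annulus, which gives $\alpha$ a framing.
\end{itemize}
Let $W$ be $Z$ with a $2$-handle attached along $w$,
with framing $-m$ relative to $\Sigma$.
Let $\beta_k$ be the framed knot $\iota_k(\alpha)$.
It misses $w$, so it lies in $\partial W$ as well as in $\partial Z$.

\begin{lem}\label{lem:cancel}
Attaching a $2$-handle to $W$ along $\beta_k$ gives $X_{K_k}(-m)$.
\end{lem}

\begin{proof}
The framed knot $\beta_k$ is the band $\iota_k(b)$ closed up over the $1$-handle.
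It runs over the $1$-handle exactly once, so its $2$-handle cancels the $1$-handle.
Before cancelling, slide the two strands of $w$ off the $1$-handle, over $\beta_k$.
This replaces them by the two edges of $\iota_k(b)$, and so turns $w$ into $K_k$.
The framing is still $-m$, since it is the self-intersection number of a generator
of the second homology.
\end{proof}

\begin{lem}\label{lem:flow}
There is a flow $(f_t)_{t\in\R}$ on $\partial W$ such that every $f_t$ preserves the
curve $\alpha$, and $f_1$ restricts to $\varphi$ on $E$.
\end{lem}

\begin{proof}
Write $\partial Z=E\cup R$, where $R$ is the connected sum of $V_1$ and $V_2$.
Then $\partial W=E\cup R'$, where $R'$ is the result of surgery on $w\subset R$.
Rotation of $z$ is a circle action on $R$ with fixed set $w$,
whose other orbits are meridians $\mu$ of $w$.
The exterior of $w$ in $R$ meets $\Sigma$ in a pair of pants $P$,
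which is a section of the action.
The surgery slope is integral, so it meets an orbit once,
and the action extends freely over the new solid torus.
Hence $R'$ is an oriented circle bundle over an annulus.
The arc $\alpha\cap R'$ lies in $P$, so it projects homeomorphically onto a spanning
arc of this annulus.
Therefore
\[ (R',\alpha\cap R')\cong(T\times[0,1],\{0\}\times[0,1]). \]

This product structure gives a diffeomorphism from $\partial V_1$ to $\partial V_2$,
which we compute on homology.
Write $\mu_1,\mu_2$ for the basis on $\partial V_1$,
and $\mu_1',\mu_2'$ for the basis on $\partial V_2$.
In $H_1(R')$ the orbits give $\mu_1=\mu=\mu_2'$.
The surface $P$ shows that the Seifert longitude of $w$ equals
$(\mu_2-\mu_1)+(\mu_1'-\mu_2')$, and the surgery sets this class equal to $m\mu$.
Thus
\[ \mu_1=\mu_2',\qquad \mu_2=-\mu_1'+(m+2)\mu_2', \]
and the diffeomorphism induces $A$.
A diffeomorphism of $(T,0)$ is isotopic to a linear one through diffeomorphisms
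fixing $0$, so we may choose the product structure to make it equal to $A$.

So $\partial W$ is the mapping torus of $A$, and $\alpha$ is the orbit of $0\in T$.
Take the suspension flow, normalized to go around once in unit time,
in the direction which crosses $R'$ from $\partial V_1$ to $\partial V_2$.
\end{proof}

\begin{theorem}\label{thm:diffeo}
We have $X_{K_k}(-m)\approx X_{K_0}(-m)$ for every $k\ge0$.
\end{theorem}

\begin{proof}
Since $f_k$ restricts to $\varphi^k$ on $E$,
we have $f_k\circ\iota_0=\iota_k\circ f_k$.
Since the whole flow preserves the curve $\alpha$,
the map $f_k$ also preserves its framing up to homotopy.
Hence, as framed knots,
\[ f_k(\beta_0)=\iota_k(f_k(\alpha))=\iota_k(\alpha)=\beta_k. \]
So $\beta_0$ and $\beta_k$ are isotopic framed knots in $\partial W$,
and Lemma~\ref{lem:cancel} finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

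Let $x$ and $y$ be the straight loops in $T\setminus\{0\}$,
based at $(\frac12,\frac12)$, in the classes $\mu_1$ and $\mu_2$.
We place them in $T\times\{\frac12\}\subset E$.
Their base point lies on the arc $-a$, which joins the two strands of the braid in
the page opposite to that of $a$.
Sliding $x$ and $y$ along $-a$ shrinks them to meridians at its two ends.
So they are the usual generators for the closed braid $J$, and
\[ \pi_1(S^3\setminus J)=\langle x,y\mid xyx=yxy\rangle. \]
Define a representation $\rho\colon\pi_1(S^3\setminus J)\to SL_2(\Z)$ by
\[ \rho(x)=\begin{pmatrix}1&-1\\0&1\end{pmatrix},\qquad
   \rho(y)=\begin{pmatrix}1&0\\1&1\end{pmatrix}. \]
For a closed curve $\gamma\subset S^3\setminus J$, the integer
$\tau(\gamma)=\tr\rho(\gamma)$ does not depend on a base point or an orientation.
We need two lemmas, whose proofs are given at the end of the section.

\begin{lem}\label{lem:trace}
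The function $\tau$ has the following properties.
\begin{enumerate}[{\rm (i)}]
\item $\tau(F(\gamma))=\tau(\gamma)$ for every diffeomorphism $F$ of the pair $(S^3,J)$.
\item $\tau(\eta_k)\ge 2+(k+2)^2$ for every $k\ge0$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:finite}
Up to isotopy, the interior of a knot exterior contains only finitely many copies of
the figure-eight knot exterior with incompressible boundary.
\end{lem}

\begin{theorem}\label{thm:distinct}
Each knot type occurs only finitely many times in the sequence $K_0,K_1,K_2,\dots$.
\end{theorem}

\begin{proof}
We first check that $\partial Q_k$ is incompressible in the exterior of $K_k$.
It is incompressible in $Q_k$.
On the other side, $\iota_k^{-1}$ would take a compressing disk to a meridian disk of
the solid torus $S^3\setminus\Int N_k$ which misses $J$.
Then $\eta_k$ would be null-homotopic in $S^3\setminus J$, giving $\tau(\eta_k)=2$,
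contrary to Lemma~\ref{lem:trace}(ii).

Suppose that infinitely many $K_k$ have the same knot type.
By Lemma~\ref{lem:finite}, there is an infinite set of indices such that,
for any $k$ and $l$ in this set,
some diffeomorphism of $S^3$ takes $(K_k,Q_k)$ to $(K_l,Q_l)$.
Composing with $\iota_k$ and $\iota_l^{-1}$ gives a diffeomorphism
\[ (S^3\setminus\Int N_k,\,J)\to(S^3\setminus\Int N_l,\,J). \]
It takes the meridian of $N_k$ to that of $N_l$,
because these are the slopes which are null-homologous in $Q_k$ and $Q_l$.
So it extends to a diffeomorphism of $(S^3,J)$ taking $\eta_k$ to $\eta_l$.
By Lemma~\ref{lem:trace}(i), $\tau(\eta_k)$ is constant on our infinite set of indices.
This contradicts Lemma~\ref{lem:trace}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m=|n|$.
By Theorem~\ref{thm:distinct}, the sequence $(K_k)$ has an infinite subsequence of
pairwise distinct knots.
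By Theorem~\ref{thm:diffeo}, they have the same $(-m)$-trace.
This settles the case $n\le0$.
For $n>0$ take their mirror images,
noting that $X_{\overline K}(m)$ is $X_K(-m)$ with the opposite orientation.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:trace}}

(i) This is the uniqueness of the parabolic representation of the trefoil group
(compare~\cite{Riley}).
The representation $\rho\circ F_*$ is nonabelian.
It sends $x$ and $y$ to matrices of trace $2$, since $F$ takes meridians to meridians.
Two noncommuting matrices of trace $2$ have distinct fixed lines,
so after conjugation in $GL_2(\C)$ they become
$\left(\begin{smallmatrix}1&-1\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right)$ for some $c$.
The upper right entry of the relation $xyx=yxy$ reads $c-2=-1$.
Hence $c=1$, and $\rho\circ F_*$ is conjugate to $\rho$.

(ii) The curve $\eta$ projects to the boundary of a rectangle in $\R^2$ containing
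just the two lattice points $(0,0)$ and $(0,1)$.
Enlarging the rectangle to $[-\frac12,\frac12]\times[-\frac12,\frac32]$,
we see that $\eta$ represents $[x,y^2]$ in $\pi_1(T\setminus\{0\})$.
Let $g$ and $h$ be the images of $x$ and $y$ under $A^k$,
joined to the base point by a common path.
Then $\eta_k$ represents $[g,h^2]$.
Also $[g,h]$ is conjugate to $[x,y]$, since both are loops around the puncture.
Hence $\tau([g,h])=\tau([x,y])=3$.

For $X,Y\in SL_2(\Z)$ we have $\det(XY-YX)=2-\tr[X,Y]$,
and the Cayley--Hamilton theorem gives $XY^2-Y^2X=(\tr Y)(XY-YX)$.
Thus $2-\tr[X,Y^2]=(\tr Y)^2(2-\tr[X,Y])$, and so
\begin{equation}\label{eq:trace}
\tau(\eta_k)=2+\tau(h)^2.
\end{equation}

The loop $h$ is freely homotopic in $T\setminus\{0\}$ to a straight loop in the class
$A^k\mu_2=-p_k\mu_1+p_{k+1}\mu_2$, where
\[ p_0=0,\qquad p_1=1,\qquad p_{j+1}=(m+2)p_j-p_{j-1}. \]
Since $m\ge0$, the differences $p_{j+1}-p_j$ never decrease, so $p_j\ge j$.
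Reading off the crossings of this loop with the circles $u=0$ and $v=0$,
we find that $h$ is conjugate to a word made of $p_k$ letters $x^{-1}$
and $p_{k+1}$ letters $y$.
Now $\rho(x^{-1})=I+e_{12}$ and $\rho(y)=I+e_{21}$,
where the $e_{ij}$ are the matrix units.
When the product is expanded, every term has nonnegative entries.
The identity contributes $2$ to the trace,
and each pair consisting of one $e_{12}$ and one $e_{21}$ contributes $1$.
Hence $\tau(h)\ge2+p_kp_{k+1}\ge k+2$, and \eqref{eq:trace} gives the claim. \qed

\subsection{Proof of Lemma~\ref{lem:finite}}

We use the torus decomposition theorem~\cite{JS,Johannson} (see also~\cite{NS})
in the following form.
A knot exterior $M$ contains a finite family $\mathcal T$ of disjoint incompressible
tori, cutting $M$ into atoroidal or Seifert fibered pieces,
such that every incompressible torus in $M$ can be isotoped off $\mathcal T$.
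Here \emph{atoroidal} means that every incompressible torus is boundary-parallel.
Recall that the figure-eight knot exterior is atoroidal and is not Seifert fibered.

Let $Q'\subset\Int M$ be a copy of this exterior with incompressible boundary,
and isotope $\partial Q'$ off $\mathcal T$.
If $Q'$ contains a torus of $\mathcal T$, then that torus is parallel to $\partial Q'$.
Otherwise $Q'$ lies in a single piece.
This piece is not Seifert fibered:
in a Seifert fibered manifold with nonempty boundary, an incompressible torus is
isotopic to a union of fibers, and this would make $Q'$ Seifert fibered.
So the piece is atoroidal, and $\partial Q'$ is parallel to one of its boundary tori.
In every case $\partial Q'$ is parallel to $\partial M$ or to a torus of $\mathcal T$.
This leaves finitely many possibilities for $\partial Q'$,
and $Q'$ is the side of $\partial Q'$ which does not contain $\partial M$. \qed

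\begin{rem}
Since $\eta_k$ represents a commutator, $K_k$ is a satellite of winding number zero.
So all the knots $K_k$ have the Alexander polynomial of the trefoil,
in contrast with the families of~\cite{AJ} for $n\ne0$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AJ}
T.~Abe and I.~D.~Jong,
\emph{Annulus twist and diffeomorphic 4-manifolds II},
arXiv:1408.0092.

\bibitem{AJLO}
T.~Abe, I.~D.~Jong, J.~Luecke, and J.~Osoinach,
\emph{Infinitely many knots admitting the same integer surgery and a four-dimensional
extension},
Int. Math. Res. Not. IMRN (2015), no.~22, 11667--11693.

\bibitem{AJOT}
T.~Abe, I.~D.~Jong, Y.~Omae, and M.~Takeuchi,
\emph{Annulus twist and diffeomorphic 4-manifolds},
Math. Proc. Cambridge Philos. Soc. \textbf{155} (2013), 219--235.

\bibitem{Ak2}
S.~Akbulut,
\emph{On $2$-dimensional homology classes of $4$-manifolds},
Math. Proc. Cambridge Philos. Soc. \textbf{82} (1977), 99--106.

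\bibitem{Ak1}
S.~Akbulut,
\emph{Knots and exotic smooth structures on $4$-manifolds},
J. Knot Theory Ramifications \textbf{2} (1993), 1--10.

\bibitem{BKM}
K.~L.~Baker, M.~Kegel, and K.~Motegi,
\emph{Knots not detected by any trace},
Int. Math. Res. Not. IMRN (2026), no.~2, rnaf375.

\bibitem{Brakes}
W.~R.~Brakes,
\emph{Manifolds with multiple knot-surgery descriptions},
Math. Proc. Cambridge Philos. Soc. \textbf{87} (1980), 443--448.

\bibitem{Gompf}
R.~E.~Gompf,
\emph{More Cappell--Shaneson spheres are standard},
Algebr. Geom. Topol. \textbf{10} (2010), 1665--1681.

\bibitem{HMP}
K.~Hayden, T.~E.~Mark, and L.~Piccirillo,
\emph{Exotic Mazur manifolds and knot trace invariants},
Adv. Math. \textbf{391} (2021), 107994.

\bibitem{JS}
W.~Jaco and P.~B.~Shalen,
\emph{Seifert fibered spaces in $3$-manifolds},
Mem. Amer. Math. Soc. \textbf{21} (1979), no.~220.

\bibitem{Johannson}
K.~Johannson,
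\emph{Homotopy equivalences of $3$-manifolds with boundaries},
Lecture Notes in Math. \textbf{761}, Springer, 1979.

\bibitem{Kirby}
R.~Kirby,
\emph{Problems in low-dimensional topology},
Geometric topology (Athens, GA, 1993), AMS/IP Stud. Adv. Math. \textbf{2.2},
Amer. Math. Soc., 1997, 35--473.

\bibitem{MP}
A.~N.~Miller and L.~Piccirillo,
\emph{Knot traces and concordance},
J. Topol. \textbf{11} (2018), 201--220.

\bibitem{Nakamura}
K.~Nakamura,
\emph{Torus surgery on knot traces},
arXiv:2503.20684.

\bibitem{Neumann}
W.~D.~Neumann,
\emph{A calculus for plumbing applied to the topology of complex surface
singularities and degenerating complex curves},
Trans. Amer. Math. Soc. \textbf{268} (1981), 299--344.

\bibitem{NS}
W.~D.~Neumann and G.~A.~Swarup,
\emph{Canonical decompositions of $3$-manifolds},
Geom. Topol. \textbf{1} (1997), 21--40.

\bibitem{Osoinach}
J.~Osoinach,
\emph{Manifolds obtained by surgery on an infinite number of knots in $S^3$},
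Topology \textbf{45} (2006), 725--733.

\bibitem{Riley}
R.~Riley,
\emph{Parabolic representations of knot groups, I},
Proc. London Math. Soc. (3) \textbf{24} (1972), 217--242.

\bibitem{Tagami}
K.~Tagami,
\emph{Notes on constructions of knots with the same trace},
arXiv:2010.13292.

\end{thebibliography}

\end{document}
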